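\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Repq}{\mathrm{Rep}^{\mathrm{fd}}_q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\dgm}[1]{\begin{tikzpicture}[baseline=-.5ex,thick,scale=.7]#1\end{tikzpicture}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
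\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the finiteness conjecture for skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that skein modules of closed 3-manifolds are finite-di\-men\-sional, for the Kauffman bracket and for every reductive group, whenever the quantum parameter is not a root of unity. The proof reduces Belletti's counting argument for the Kauffman bracket to semisimplicity, Lagrange interpolation and a crude polynomial bound.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be an oriented 3-manifold. Its Kauffman bracket skein module $\Sk(M)$, due to Przytycki \cite{Prz} and Turaev \cite{Tur}, is the vector space over $\Q(A)$ with one generator for each isotopy class of framed links in $M$, and with the local relations
\[
\dgm{\draw(-.4,-.4)--(.4,.4);\draw(-.4,.4)--(-.1,.1);\draw(.1,-.1)--(.4,-.4);}
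=A\;\dgm{\draw(-.4,-.4)..controls(0,0)..(-.4,.4);\draw(.4,-.4)..controls(0,0)..(.4,.4);}
+A^{-1}\,\dgm{\draw(-.4,.4)..controls(0,0)..(.4,.4);\draw(-.4,-.4)..controls(0,0)..(.4,-.4);}\,,
\qquad
\dgm{\draw circle(.4);}=-A^2-A^{-2}.
\]
If links are replaced by graphs colored with representations of the quantum group of a connected reductive group $G$, one obtains the $G$-skein module $\Sk_G(M)$; our conventions are in Section~\ref{sec:qg}. The purpose of this paper is a short proof of the following statement. Its first two sentences are Witten's finiteness conjecture, in the generality of the main theorem of Gunningham, Jordan and Safronov \cite{GJS}.

\begin{introthm}\label{thm:main}
If $M$ is a closed oriented 3-manifold, then $\dim_{\Q(A)}\Sk(M)<\infty$. For every connected reductive group $G$, likewise $\dim_{\Q(q^{1/d})}\Sk_G(M)<\infty$. Both statements also hold over $\C$, at every nonzero value of the parameter that is not a root of unity.
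\end{introthm}

The conjecture was first printed in \cite{Car}. The argument of \cite{GJS} uses factorization homology and holonomic deformation quantization modules. Belletti and Detcherry \cite{BD} later gave a constructive proof for the Kauffman bracket, and Jordan and Romaidis \cite{JR} treated $\C^\times$, $\SL_2$ and $\GL_2$ through $q$-difference modules. The simplest earlier proof we know, and the closest to ours, is that of Belletti \cite{Bel}. It covers the Kauffman bracket whenever $A$ is not a root of unity, and announces higher rank for a later paper.

\subsection*{Growth inequality}

Let $\cA$ be the Temperley--Lieb category or the category of representations of the quantum group. Measure the size of a simple object by the norm of its highest weight, and put
\[
D_g(n)=\sum_{V_1,\dots,V_g}\dim\Hom(\bu,\,V_1\otimes V_1^*\otimes\dots\otimes V_g\otimes V_g^*),
\]
where each $V_i$ runs over the simple objects of size at most $n$. Everything follows from one inequality (Theorem~\ref{thm:inequality}).

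\begin{introthm}\label{thm:intro-ineq}
Let $M$ have a Heegaard splitting of genus $g\ge1$. There is a constant $C$ such that, for every integer $r\le\dim\Sk_\cA(M)$, there is a constant $c$ with
\[
r\,D_g(n)\le D_g(Cn+c)\qquad\text{for all }n\ge1.
\]
\end{introthm}

\subsection*{Proof of Theorem \ref{thm:main}}

Here is the argument in outline. One handlebody of the splitting is a neighborhood of a graph $\Gamma$ with one coupon and $g$ loops. The colorings of $\Gamma$ of size at most $n$ form a space of dimension $D_g(n)$. Lay a mirror copy $\Gamma'$ on top of $\Gamma$, and put a ring around each of the $g$ pairs of parallel loops. By interpolation, the rings can be given a color of size $O(n)$ which cuts the strands passing through them. What is left is the composite of the two coupons, and this is a perfect pairing.

Now take $r$ independent skeins in $M$, and add to each of them the rings and a colored copy of $\Gamma'$. Testing against $\Gamma$ shows that this produces $rD_g(n)$ independent skeins in the complement of $\Gamma$. That complement is again a handlebody of genus $g$, and these skeins cross its meridian disks with total size at most $Cn+c$. So there are at most $D_g(Cn+c)$ of them, which is Theorem~\ref{thm:intro-ineq}. Finally $D_g(n)=O(n^p)$ for some $p$, and iterating the inequality gives $r\le C^p$.

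\subsection*{Comparison with Belletti's proof}

The strategy is that of \cite{Bel}, where its key idea is credited to the AI system Astra. In particular, \cite{Bel} already uses a parallel spine with interpolating meridians to produce independent skeins in the opposite handlebody, and compares their number with the growth of a filtration. What is new here is that the three structural inputs of that proof can be removed.
\begin{itemize}
\item \emph{No recoupling theory.} In \cite{Bel} two trivalent spines are fused along $3g-3$ edges, the resulting bubbles are removed, and the nonvanishing of theta coefficients is invoked. With a one-coupon spine, the pairing is just composition of morphisms.
\item \emph{No basis theorem.} In \cite{Bel} one needs to know that colored spines form a basis of the skein module of a handlebody. We use only that they span.
\item \emph{No asymptotics.} In \cite{Bel} the leading term of the number of admissible colorings is obtained from Ehrhart theory and a parity count. Because we iterate the inequality, any polynomial upper bound is enough.
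\end{itemize}
After these deletions the rank matters only in the interpolation formula, where a sum over the Weyl group handles every $G$. We thus obtain the theorem in its full generality. No result of \cite{GJS,BD,JR,Bel} is used.

\subsection*{Outline of the paper}

Section~\ref{sec:algebra} isolates two properties of a ribbon category and checks them in our examples. Section~\ref{sec:topology} proves two lemmas on handlebodies, and Section~\ref{sec:analysis} one on sequences. Section~\ref{sec:applications} deduces both theorems, and Section~\ref{sec:discussion} comments on the resulting bounds.

\section{Algebra}\label{sec:algebra}

We first state what the proof requires of a category, and then verify it for the Kauffman bracket and for quantum groups.

\subsection{Categories}

Let $k$ be a field and let $\cA$ be a $k$-linear ribbon category which is split semisimple with simple unit. That is, every object is a finite direct sum of members of a set $I\ni\bu$, where $\End(V)=k$ and $\Hom(V,V')=0$ for distinct $V,V'\in I$. For each object $X$, two facts follow at once.
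\begin{enumerate}
\item[(S1)] The morphism $\id_X$ is a finite sum of morphisms $X\to V\to X$, with $V\in I$ a summand of $X$.
\item[(S2)] Composition $\Hom(X,\bu)\otimes\Hom(\bu,X)\to k$ is a perfect pairing.
\end{enumerate}

We assume that each object has a \defterm{size} $|X|\in\R_{\ge0}$, with
\[
|\bu|=0,\qquad |X^*|=|X|,\qquad |X\otimes Y|\le|X|+|Y|,
\]
such that $|Y|\le|X|$ whenever $Y$ is isomorphic to a summand of $X$, and such that each set $I_n=\{V\in I:|V|\le n\}$ is finite. For $g\ge1$ and $\bV=(V_1,\dots,V_g)\in I^g$, write $X_\bV=V_1\otimes V_1^*\otimes\dots\otimes V_g\otimes V_g^*$, and set
\[
E_n=\bigoplus_{\bV\in I_n^g}\Hom(\bu,X_\bV),\qquad
E'_n=\bigoplus_{\bV\in I_n^g}\Hom(X_\bV,\bu).
\]
These spaces have the same finite dimension $D_g(n)\ge1$.

Encircling a strand colored $X$ by a zero-framed ring colored $U$, directed in a fixed way, defines an endomorphism of $X$ which is natural in $X$. By linearity, any formal $k$-linear combination $\omega$ of objects acts on $X$ in this way. It acts on each $V\in I$ by a scalar. We write $|\omega|$ for the largest size of an object occurring in $\omega$.

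\begin{definition}
The category $\cA$ has \defterm{cutoffs} if there is a constant $\kappa$ such that, for every integer $n\ge1$, some combination $\omega_n$ with $|\omega_n|\le\kappa n$ acts by $1$ on $\bu$ and by $0$ on every other member of $I_n$. It has \defterm{polynomial growth} if for every $g$ there is $p\ge0$ with $D_g(n)=O(n^p)$.
\end{definition}

\begin{lemma}\label{lem:cut}
Suppose $\cA$ has cutoffs, and let $V,V'\in I_n$. If $V\ne V'$, then $\omega_{2n}$ acts by zero on $V\otimes V'^*$. If $V=V'$, then for some $\gamma_V\in k^\times$,
\[
\dgm{
\draw(.9,0) arc(0:180:.9 and .25);
\draw[preaction={draw=white,line width=4pt}](-.35,-1)--(-.35,1);
\draw[preaction={draw=white,line width=4pt}](.35,-1)--(.35,1);
\draw[preaction={draw=white,line width=4pt}](-.9,0) arc(180:360:.9 and .25);
\node[right] at (.9,0){$\omega_{2n}$};
\node[below] at (-.4,-1){$V$};\node[below] at (.5,-1){$V^*$};}
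=\ \gamma_V\
\dgm{
\draw(-.35,-1)--(-.35,-.6) arc(180:0:.35)--(.35,-1);
\draw(-.35,1)--(-.35,.6) arc(180:360:.35)--(.35,1);
\node[below] at (-.4,-1){$V$};\node[below] at (.5,-1){$V^*$};}.
\]
\end{lemma}

\begin{proof}
We have $|V\otimes V'^*|\le2n$, so by naturality $\omega_{2n}$ acts as the projection onto the $\bu$-isotypic part. The multiplicity of $\bu$ is $\dim\Hom(V',V)$. If $V\neq V'$, the projection is therefore zero. If $V=V'$, it is a nonzero morphism factoring through $\bu$, and the spaces $\Hom(V\otimes V^*,\bu)$ and $\Hom(\bu,V\otimes V^*)$ are spanned by the cap and the cup.
\end{proof}

\subsection{The Temperley--Lieb category}\label{sec:TL}

Let $k=\Q(A)$, or let $k=\C$ with $A\in\C^\times$ not a root of unity. Let $\TL$ be the ribbon category of framed tangles modulo the Kauffman relations, with direct sums and images of idempotents adjoined. We use the following standard facts \cite{Wen,KL}, \cite[Chapters 13--14]{Lic}. The category $\TL$ is split semisimple. Its simple objects are the images $S_0=\bu,S_1,S_2,\dots$ of the Jones--Wenzl idempotents. They are self-dual, and
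\[
S_i\otimes S_j\cong S_{|i-j|}\oplus S_{|i-j|+2}\oplus\dots\oplus S_{i+j}.
\]
A ring colored $S_1$ acts on $S_j$ by $s_j=-A^{2j+2}-A^{-2j-2}$. Define $|X|$ to be the largest $j$ for which $S_j$ is a summand of $X$, with $|0|=0$.

\begin{proposition}\label{prop:TL}
The category $\TL$ has cutoffs and polynomial growth.
\end{proposition}

\begin{proof}
For $j\ge1$ we have $s_0-s_j=(A^j-A^{-j})(A^{j+2}-A^{-j-2})\ne0$. As in \cite{Bel}, take
\[
\omega_n=\prod_{j=1}^n\frac{z-s_j}{s_0-s_j},
\]
where $z^i$ stands for $S_1^{\otimes i}$, that is, for $i$ parallel rings. This is a cutoff with $\kappa=1$.

Tensoring with a member of $I_n$ multiplies the number of simple summands by at most $n+1$. So each of the $(n+1)^g$ objects $X_\bV$ has at most $(n+1)^{2g}$ simple summands, and $D_g(n)\le(n+1)^{3g}$.
\end{proof}

\subsection{Quantum groups}\label{sec:qg}

A reader interested only in the Kauffman bracket may skip this subsection.

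Let $G$ be a connected reductive group with character lattice $\Lambda$, Weyl group $W$, and half-sum of positive roots $\rho$. Let $\Repq(G)$ be the category of finite-dimensional $\Lambda$-graded representations of its quantum group. The braiding is defined by a $W$-invariant symmetric form $B\colon\Lambda\times\Lambda\to\frac1d\Z$ extending the symmetrized Cartan matrix \cite[Chapter 32]{Lus}, and we take $B$ to be nondegenerate. The ribbon structure depends on a character $\varepsilon\colon\Lambda\to\{\pm1\}$ which is trivial on the roots \cite{ST}, and any choice is allowed. The ground field is $\Q(q^{1/d})$, or $\C$ with $q^{1/d}\in\C^\times$ not a root of unity.

\begin{remark}
Nondegeneracy of $B$ is automatic for semisimple $G$. In general it is implicit in \cite{GJS}, where the M\"uger center is trivial, and it cannot be omitted: for $G=\C^\times$, $B=0$ and $\varepsilon=1$, the skein module is the group algebra of $H_1(M;\Z)$.
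\end{remark}

For $\lambda\in\Lambda$ define an algebra homomorphism
\[
t_\lambda\colon k[\Lambda]\to k,\qquad e^\mu\mapsto\varepsilon(\mu)\,q^{B(2\lambda+2\rho,\,\mu)}.
\]
We use two standard facts.
\begin{enumerate}
\item[(Q1)] The category $\Repq(G)$ is split semisimple. Its simple objects $V(\lambda)$ are indexed by dominant weights and have the classical characters \cite[\S10.1]{CP}.
\item[(Q2)] A ring colored $U$ acts on $V(\lambda)$ by $t_\lambda(\operatorname{ch}U)$; see \cite[\S3.3]{BK}.
\end{enumerate}
To recall why (Q2) holds, let $v_\lambda$ be a highest weight vector and let $u\in U$ have weight $\mu$. The double braiding sends $v_\lambda\otimes u$ to $q^{2B(\lambda,\mu)}v_\lambda\otimes u$, plus terms whose first factor has lower weight. Closing the ring takes the trace against the pivotal element, which acts on $u$ by $\varepsilon(\mu)q^{B(2\rho,\mu)}$. (Other conventions invert $q$, which affects nothing below.)

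Fix a $W$-invariant Euclidean norm on $\Lambda\otimes\R$, and let $|X|$ be the largest norm of a weight of $X$, with $|0|=0$. The weights of $V(\lambda)$ lie in the convex hull of $W\lambda$, so $|V(\lambda)|=\|\lambda\|$, and this is a size.

\begin{proposition}\label{prop:qg}
The category $\Repq(G)$ has cutoffs and polynomial growth.
\end{proposition}

\begin{proof}
Choose a basis $\beta_1,\dots,\beta_\ell$ of $\Lambda$. Put $v=q^{2/d}$ and $y_i=e^{\beta_i}/t_0(e^{\beta_i})$, so that $t_\lambda(y_i)=v^{dB(\lambda,\beta_i)}$, an integer power of $v$. Given $n\geq 1$, choose an integer $L=O(n)$ such that $|dB(\lambda,\beta_i)|\le L$ for all $i$ whenever $\|\lambda\|\le n+2\|\rho\|$. Set
\[
P=\prod_{i=1}^{\ell}\ \prod_{0<|j|\le L}\frac{y_i-v^j}{1-v^j},
\qquad Q=\sum_{w\in W}w(P).
\]
Since $B$ is nondegenerate, $t_\lambda(P)=\delta_{\lambda,0}$ for every $\lambda\in\Lambda$ with $\|\lambda\|\le n+2\|\rho\|$. Since $B$ and $\varepsilon$ are $W$-invariant, for dominant $\lambda$ with $\|\lambda\|\le n$ we get
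\[
t_\lambda(Q)=\sum_{w\in W}t_{w(\lambda+\rho)-\rho}(P)
=\#\{w\in W:w(\lambda+\rho)=\rho\}=\delta_{\lambda,0}.
\]
The last equality holds because $\lambda+\rho$ and $\rho$ are both strictly dominant.

The element $Q$ is $W$-invariant and is supported in the ball of radius $2L\sum_i\|\beta_i\|=O(n)$. By repeatedly removing an orbit of largest norm, we can write it as a linear combination of characters of modules $V(\mu)$ with $\mu$ in that ball. By (Q2), the same combination of the $V(\mu)$ is a cutoff $\omega_n$.

Finally, there are $O(n^\ell)$ dominant weights of norm at most $n$, and for each of them Weyl's dimension formula gives $(\dim V(\lambda))^2=O(n^{\dim G-\ell})$. Hence
\[
D_g(n)\le\sum_{\bV\in I_n^g}\dim_k X_\bV=O(n^{g\dim G}).\qedhere
\]
\end{proof}

\section{Topology}\label{sec:topology}

The number $D_g(n)$ arises in a handlebody in two ways: as an upper bound for a space of skeins, and as the rank of a pairing. We establish each in turn.

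\subsection{Skein modules}\label{sec:skein}

An $\cA$-colored ribbon graph is an oriented surface made of directed ribbons labeled by objects and coupons labeled by morphisms. Such a graph in a cylinder $D^2\times[0,1]$, with ends on the two bases, evaluates to a morphism of $\cA$ \cite[Theorem I.2.5]{TurBook}. The \defterm{skein module} $\Sk_\cA(M)$ is spanned by isotopy classes of colored ribbon graphs in the interior of $M$. A combination of graphs which agree outside an embedded cylinder is set to zero whenever its evaluation inside the cylinder is zero. If $H\subset M$ is a 3-dimensional submanifold and $x$ is a colored graph disjoint from $H$, then $y\mapsto x\cup y$ defines a linear map $\Sk_\cA(H)\to\Sk_\cA(M)$.

By definition $\Sk_G=\Sk_{\Repq(G)}$. For $\cA=\TL$, evaluation is cabling: each ribbon is replaced by parallel strands carrying its idempotent, and each coupon by the tangles labeling it \cite[Chapter XII]{TurBook}. Cabling therefore defines a linear map
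\begin{equation}\label{eq:cabling}
\Sk_\TL(M)\longrightarrow\Sk(M).
\end{equation}
It is surjective, since every framed link can be directed and colored by $S_1$.

\subsection{Handlebodies}

Let $R\subset\R^2$ be the ribbon graph with one coupon and $g$ caps attached side by side to its outgoing edge:
\[
\dgm{
\draw(0,-.7) rectangle (6,0);\node at (3,-.35){$f$};
\draw(.3,0) arc(180:0:.6);\draw(1.9,0) arc(180:0:.6);\draw(4.5,0) arc(180:0:.6);
\node at (3.85,.3){$\cdots$};
\node[above] at (.9,.6){$V_1$};\node[above] at (2.5,.6){$V_2$};\node[above] at (5.1,.6){$V_g$};}
\]
Let $\Theta$ be a regular neighborhood of $R$ in the plane. Our model handlebody of genus $g$ is $N=\Theta\times[-1,1]$. It is a regular neighborhood of $\Gamma=R\times\{0\}$. For each $i$, let $\Delta_i\subset N$ be the vertical disk which crosses the $i$th cap at its midpoint. These $g$ disks cut $N$ into a ball. A morphism $f\in\Hom(\bu,X_\bV)$ determines a coloring $\Gamma(f)$ of $\Gamma$, and we extend this notation linearly to $f\in E_n$.

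Call a colored graph in $N$ \defterm{transverse} if its coupons miss the disks and its ribbons cross them transversally. Its \defterm{weight} at $\Delta_i$ is the sum, over all crossings with $\Delta_i$, of the size of the color of the crossing ribbon. Let $F_n(N)\subset\Sk_\cA(N)$ be the span of the transverse graphs whose $g$ weights are all at most $n$.

\begin{lemma}\label{lem:span}
We have $\dim F_n(N)\le D_g(n)$.
\end{lemma}

\begin{proof}
Take a transverse graph with weights at most $n$. After an isotopy, near $\Delta_i$ it is a row of parallel ribbons, which evaluates to $\id_X$ for an object with $|X|\le n$. By (S1), the graph equals a sum of graphs that cross each $\Delta_i$ in a single ribbon, running along $\Gamma$ and colored by some $V_i\in I_n$. The rest of such a graph lies in the complementary ball, and may be replaced by one coupon labeled by its evaluation $f\in\Hom(\bu,X_\bV)$. So $F_n(N)$ lies in the image of the linear map $E_n\to\Sk_\cA(N)$, $f\mapsto\Gamma(f)$.
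\end{proof}

\subsection{The pairing}

Let $\Gamma'=R\times\{\frac12\}\subset N$. Give it the opposite surface orientation, reverse the directions of its ribbons, and regard the edge of the coupon to which they are attached as incoming. A morphism $h\in\Hom(X_\bV,\bu)$ then determines a coloring $\Gamma'(h)$, and we extend linearly to $h\in E_n'$. Let $m\subset N$ be the link formed by the circles $\partial\Delta_i$, pushed slightly inwards and zero-framed. Its $i$th component encircles the $i$th ribbons of $\Gamma$ and $\Gamma'$. Write $m(\omega)$ for $m$ with every component colored by $\omega$.

\begin{lemma}\label{lem:pair}
Suppose $\cA$ has cutoffs. For each $n\ge1$ there is a perfect pairing $\langle\, ,\rangle\colon E_n'\otimes E_n\to k$ such that, in $\Sk_\cA(N)$,
\[
\Gamma(f)\cup\Gamma'(h)\cup m(\omega_{2n})=\langle h,f\rangle\,\varnothing .
\]
\end{lemma}

\begin{proof}
Let $f\in\Hom(\bu,X_\bV)$ and $h\in\Hom(X_{\bV'},\bu)$, with $\bV,\bV'\in I_n^g$. Near $\Delta_i$ we see two oppositely directed ribbons, colored $V_i$ and $V_i'$ and encircled by $\omega_{2n}$. By Lemma~\ref{lem:cut}, the skein is zero unless $\bV=\bV'$.

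Suppose $\bV=\bV'$. The same lemma lets us, at the cost of a nonzero scalar, cut both ribbons at each $\Delta_i$ and join every loose end of $\Gamma$ to the end of $\Gamma'$ directly above it. The resulting graph misses the disks, so it lies in a ball. Up to full twists in its ribbons, it is the planar diagram of $h\circ f$, namely two coupons joined by $2g$ parallel ribbons, folded in half so that $h$ lies above $f$. A twist acts on a simple object by a nonzero scalar. So the skein equals $\gamma_\bV\,(h\circ f)\,\varnothing$, with $\gamma_\bV\in k^\times$ independent of $f$ and $h$.

Define $\langle\, ,\rangle$ to be the direct sum over $\bV\in I_n^g$ of the pairings $\gamma_\bV\,(h\circ f)$. It is perfect by (S2).
\end{proof}

\section{Analysis}\label{sec:analysis}

Only one estimate is needed. The use of growth rates to prove finiteness goes back to Bernstein's work on $D$-modules \cite{Ber}.

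\begin{lemma}\label{lem:growth}
Let $p\geq0$, and suppose $1\le D(n)\le Kn^p$ for all integers $n\ge1$. If $r,C\ge1$ and $c\ge0$ are integers with $rD(n)\le D(Cn+c)$ for all $n\ge1$, then $r\le C^p$.
\end{lemma}

\begin{proof}
Put $n_0=1$ and $n_{j+1}=Cn_j+c$. By induction $n_j\le C^j(1+jc)$ and $D(n_j)\ge r^j$. Hence $r^j\le KC^{jp}(1+jc)^p$. Take $j$th roots and let $j\to\infty$.
\end{proof}

\section{Applications}\label{sec:applications}

We now apply Lemma~\ref{lem:pair} on one side of a Heegaard splitting and Lemma~\ref{lem:span} on the other.

\subsection{Growth inequality}

Suppose $\cA$ has cutoffs. Let $M$ be a closed connected oriented 3-manifold with a Heegaard splitting of genus $g\ge1$, and identify one of the two handlebodies with $N$, preserving orientations. Let $H$ be the complement in $M$ of an open regular neighborhood of $\Gamma$, thin enough that $\Gamma'\cup m$ lies in the interior of $H$. Then $H$ is the other handlebody with a collar attached, so it is also a handlebody of genus $g$.

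An oriented diffeomorphism $N\cong H$ gives disks $\Delta^H_1,\dots,\Delta^H_g\subset H$ and subspaces $F_n(H)\subset\Sk_\cA(H)$. After an isotopy of the disks, $\Gamma'\cup m$ is transverse to them. Fix a positive integer $C$ such that
\begin{equation}\label{eq:C}
C\ \ge\ \#(\Gamma'\cap\Delta^H_j)+2\kappa\,\#(m\cap\Delta^H_j)\qquad(1\le j\le g),
\end{equation}
where $\#$ counts crossings.

\begin{theorem}\label{thm:inequality}
For every positive integer $r\le\dim\Sk_\cA(M)$ there is an integer $c\ge0$ such that $rD_g(n)\le D_g(Cn+c)$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Choose colored ribbon graphs $x_1,\dots,x_r$ which are linearly independent in $\Sk_\cA(M)$. Since $N$ is a regular neighborhood of a 1-complex, general position lets us assume that they lie in $M\setminus N\subset H$ and are transverse to the disks $\Delta_j^H$. Let $c$ be an integer bounding all their weights. For $n\ge1$, consider the linear map
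\[
\Phi\colon(E_n')^{\oplus r}\longrightarrow\Sk_\cA(H),\qquad
(h_1,\dots,h_r)\longmapsto\sum_{i=1}^r x_i\cup\Gamma'(h_i)\cup m(\omega_{2n}).
\]
The colors on $\Gamma'$ have size at most $n$, and those on $m$ have size at most $2\kappa n$. By \eqref{eq:C}, the image of $\Phi$ lies in $F_{Cn+c}(H)$.

We claim that $\Phi$ is injective. Suppose $\Phi(h_1,\dots,h_r)=0$. For any $f\in E_n$, take the union with $\Gamma(f)$, which is disjoint from $H$. By Lemma~\ref{lem:pair},
\[
0=\sum_i x_i\cup\Gamma(f)\cup\Gamma'(h_i)\cup m(\omega_{2n})
=\sum_i\langle h_i,f\rangle\,x_i\qquad\text{in }\Sk_\cA(M).
\]
The $x_i$ are independent, so $\langle h_i,f\rangle=0$ for all $i$ and $f$. The pairing is perfect, so every $h_i$ is zero.

Lemma~\ref{lem:span} now gives $rD_g(n)\le\dim F_{Cn+c}(H)\le D_g(Cn+c)$.
\end{proof}

\subsection{Finite-dimensionality}

\begin{theorem}\label{thm:finite}
If $\cA$ has cutoffs and polynomial growth, then $\Sk_\cA(M)$ is finite-dimensional for every closed oriented 3-manifold $M$. If $M$ is connected, $g$ and $C$ are as above, and $D_g(n)=O(n^p)$, then
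\[
\dim_k\Sk_\cA(M)\le C^p.
\]
\end{theorem}

\begin{proof}
Let $M$ be connected. By Theorem~\ref{thm:inequality} and Lemma~\ref{lem:growth}, every positive integer $r\le\dim\Sk_\cA(M)$ satisfies $r\le C^p$, and $C$ does not depend on $r$. In general, $\Sk_\cA(M)$ is a quotient of the tensor product of the skein modules of the finitely many components of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\Sk_G(M)$, combine Theorem~\ref{thm:finite} with Proposition~\ref{prop:qg}. For $\Sk(M)$, combine it with Proposition~\ref{prop:TL} and the surjection \eqref{eq:cabling}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The following remarks are not needed for the proof.

\subsection{Topological field theory}

A cutoff is a finite substitute for the Kirby color. Lemma~\ref{lem:cut} imitates the encirclement identity familiar from the skein-theoretic construction of quantum invariants \cite{Lic} and from Roberts' chain-mail \cite{Rob}. If $\cA$ is modular, we may give every object size zero and take each $\omega_n$ to be the normalized Kirby color. Then $D_g$ is constant, and Theorem~\ref{thm:finite} returns the well-known bound $\dim\Sk_\cA(M)\le1$.

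\subsection{Explicit bounds}

Proposition~\ref{prop:qg} gives $\dim\Sk_G(M)\le C^{g\dim G}$, with $C$ independent of $q$. If $M$ is the double of $N$, that is, a connected sum of $g$ copies of $S^2\times S^1$, then each $\Delta_j^H$ can be chosen to miss $m$ and to cross $\Gamma'$ once. So $C=1$ and $\dim\Sk_G(M)\le1$, in agreement with \cite{HP,GJS}.

For $\TL$ and $g\ge2$, the exponent $3g$ in Proposition~\ref{prop:TL} improves to $3g-3$. Indeed, the product of the first $2g-2$ factors of $X_\bV$ has at most $(n+1)^{2g-3}$ simple summands, and each of these contributes at most one copy of $\bu$ when tensored with the last two factors. Thus $\dim\Sk(M)\le C^{3g-3}$, a bound of the same form as that of \cite{Bel}. As there, the argument bounds the dimension without producing a spanning set.

\end{document}
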